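# A one-multiplier proof of Hölder regularity for non-diagonal parabolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulíček and Frehse showed that parabolic gradient systems with $p$-growth and a splitting structure have Hölder continuous solutions when $p>\max\{2,d/2\}$. We give a short proof. The single multiplier $x\cdot\nabla u-a(u-\bar u)$ gains a term of order $a$ and loses only terms of order $a^2$. The result is one differential inequality for the energy in a ball, which replaces the singular weights, the Caccioppoli inequality, the hole filling and the iteration. Two side assertions of the original theorem are false as literally worded. We give counterexamples and prove the correct forms.

## 1. Setting and result

Let $\Omega\subset\mathbb R^d$ be bounded and open, $p>2$ and $p'=p/(p-1)$. We consider $\mathbb R^N$-valued solutions of
$$
\partial_tu-\operatorname{div}F_\eta(t,x,\nabla u)=f\ \text{ in }(0,T)\times\Omega,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0, \tag{1}
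$$
where $f\in W^{1,1}(0,T;L^2)$ and $u_0\in L^2$. A *weak solution* is a distributional solution in $L^p(0,T;W^{1,p}_0)$. It automatically satisfies $\partial_tu\in L^{p'}(0,T;W^{-1,p'})$ and $u\in C([0,T];L^2)$.

Gradients are $N\times d$ matrices, and $\langle\eta\rangle=1+|\eta|$. The potential $F$ is $C^1$ in $\eta$. For some $\Lambda\ge1$ and $\theta\in[0,1)$ we assume the following for all $\eta$ and a.e. $(t,x)$. Bounds on $\partial_t$ and $\partial_x$ are understood as local Lipschitz bounds.

* **(H1)** $\Lambda^{-1}\langle\eta\rangle^p\le F\le\Lambda\langle\eta\rangle^p$, $\ |F_\eta|\le\Lambda\langle\eta\rangle^{p-1}$, $\ |\partial_tF|+|\partial_xF|\le\Lambda\langle\eta\rangle^p$.
* **(H2)** $\Lambda^{-1}|\eta|^p\le F_\eta\cdot\eta\le pF+\Lambda\langle\eta\rangle^{\theta p}$.
* **(H3)** (Splitting.) $F_\eta=A\eta b+G$, where $A(t,x,\eta)\in\mathbb R^{N\times N}$ and $b(t,x)\in\mathbb R^{d\times d}$ are symmetric, and
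$$\Lambda^{-1}|\eta|^{p-2}\le A\le\Lambda\langle\eta\rangle^{p-2},\qquad \Lambda^{-1}\le b\le\Lambda,\qquad |G|\le\Lambda\langle\eta\rangle^{\theta(p-1)}.$$

Where stated, we also assume ellipticity, with $\mu(\eta)=(\delta_0+|\eta|^2)^{1/2}$ and $\delta_0\ge0$:

* **(H4)** $\Lambda^{-1}\mu^{p-2}\le F_{\eta\eta}\le\Lambda\mu^{p-2}$, $\ |\partial_tF_\eta|+|\partial_xF_\eta|\le\Lambda\mu^{p-1}$.

After a constant is added to $F$, hypotheses (1.5), (1.8) and (1.11)–(1.14) of [1] imply (H1)–(H3). Hypothesis (H4) is (1.6)–(1.7) of [1]. Under (H4), problem (1) has a unique weak solution by monotone operator theory [9].

The proof in [1] is formal: it multiplies (1) by $\partial_tu$ and by $\nabla u\,X$ for vector fields $X$. We call a weak solution *admissible* if it satisfies the two resulting inequalities. The first is the energy inequality
$$
\int_s^T\|\partial_tu\|_2^2\le2\int_\Omega F(s,x,\nabla u(s))+\int_s^T\!\!\int_\Omega\big(|f|^2+2\Lambda\langle\nabla u\rangle^p\big), \tag{E}
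$$
required for a.e. $s$, and for $s=0$ if $u_0\in W_0^{1,p}$. The second is a weak form of Noether's equation: for a.e. $t$, with $v=u(t)$ and $g=f(t)-\partial_tu(t)$,
$$
\Big|\int_\Omega F\operatorname{div}X-F_\eta\cdot(\nabla v\nabla X)+g\cdot(\nabla v\,X)\Big|\le\Lambda\int_\Omega|X|\langle\nabla v\rangle^p\quad\text{for all }X\in C_c^\infty(\Omega;\mathbb R^d). \tag{N}
$$
Here $F$ and $F_\eta$ are evaluated at $\nabla v$. Put
$$
\gamma=p'+d\Big(1-\frac{p'}2\Big)=d-p+\frac{p(2p-d)}{2(p-1)}.
$$

**Theorem 1.** *Assume (H1)–(H3). There are $\alpha,\beta>0$, depending only on $d,N,p,\Lambda$, such that the following hold for every compact $K\subset\Omega$ and every $\delta\in(0,T)$.*

**(a)** *If $p>d/2$, every admissible weak solution lies in $L^{2(p-1)}(\delta,T;C^\alpha(K))$. One may take $\delta=0$ if $u_0\in W^{1,p}_0$. If $F$ is convex in $\eta$, every weak solution is admissible.*

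**(b)** *If $p>d/2$ and (H4) holds, the weak solution lies in $C^\beta([\delta,T]\times K)$.*

**(c)** *If $p\le d/2$ and (H4) holds, then uniformly for $t\in[\delta,T]$, $y\in K$ and $r>0$,*
$$
\int_{B_r(y)\cap\Omega}|\nabla u(t)|^p\le Cr^\gamma,\qquad \int_\Omega\frac{|\nabla u(t)|^p}{|x-y|^{\gamma'}}\,dx\le C_{\gamma'}\quad\text{for every }\gamma'<\gamma .
$$

*In (b) and (c) one may take $\delta=0$ if $u_0\in W^{2,2}\cap W_0^{1,\infty}$.*

### Previous work

Without structure conditions, Hölder continuity is classical for $p>d-2$; see the introduction of [1]. For the $p$-Laplace system even the gradient is Hölder continuous [6]. The splitting condition and its elliptic theory are due to Bulíček, Frehse and Steinhauer [2, 3, 4].

The parabolic result is Theorem 1.1 of Bulíček and Frehse [1], and theirs is the only proof I know. It derives estimates with singular weights, first at subcritical exponents and then at the critical one. It then proves a Caccioppoli inequality, fills the hole and iterates. It is written formally, for $b=I$ and regular initial data.

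Part (b) is the main assertion of [1, Theorem 1.1], unchanged. Parts (a) and (c) differ from the printed wording as follows.

* In [1], (a) is worded for *any* weak solution, although the proof uses the two multiplications above. For nonconvex $F$ that wording is false (Example 6). Stationarity is likewise assumed in the elliptic paper [4].
* In [1], the weighted bound in (c) is stated for $\gamma'=\gamma$ but derived only for $\gamma'<\gamma$; see (2.11) there. The endpoint is false even for the $p$-Laplacian (Example 5). The first bound in (c) is the valid endpoint form.
* I read the condition "$u_0\in W^{1,p}$" of [1] as including the boundary condition. Estimate (2.2) of [1], on which the case $\delta=0$ rests, forces this. Nothing is claimed at $\delta=0$ for incompatible data.

### What is new

The main contribution is the proof of Proposition 2, which treats all $p>2$ by one computation. The proof of Theorem 1 is rigorous and covers general $b$ and $L^2$ initial data. The endpoint bound in (c) and the two examples also appear to be new.

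As in [1], we treat $\partial_tu$ as a source term on each time slice. Multipliers of the form $x\cdot\nabla u-au$ are classical [10] and underlie Weiss's monotonicity formula [11]. Deriving energy decay from a differential inequality goes back to Morrey. The only regularity theorem we quote is his Dirichlet growth theorem.

## 2. The key estimate

In this section $F=F(x,\eta)$ satisfies (H1)–(H3).

**Proposition 2.** *There is $a\in(0,1)$, depending only on $d,N,p,\Lambda$, with the following property. Let $v\in W_0^{1,p}(\Omega)$ and $g\in L^2(\Omega)$ satisfy $-\operatorname{div}F_\eta(x,\nabla v)=g$ and (N). Put*
$$M=(1+\|g\|_2)^{p'},\qquad \sigma=\min\{\gamma,\ d-p+pa/2\}.$$
*Then, for compact $K\subset\Omega$,*
$$
\int_\Omega|\nabla v|^p\le CM,\qquad\int_{B_r(y)\cap\Omega}|\nabla v|^p\le CMr^\sigma\qquad(y\in K,\ 0<r\le1), \tag{2}
$$
*where $C$ depends only on $d,N,p,\Lambda,\theta,\Omega,K$.*

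**Proof.** Testing with $v$ gives $\|\nabla v\|_p^p\le\Lambda\|g\|_2\|v\|_2\le C\|g\|_2\|\nabla v\|_p$, which is the first bound.

It suffices to prove the second bound for small $r$ and a.e. $y$ near $K$. We may therefore assume that (H1)–(H3) hold at $y$. The substitution $x\mapsto y+b(y)^{1/2}x$ preserves all the hypotheses, with a controlled change of $\Lambda$. So we may assume $y=0$ and $b(0)=I$.

In Steps 1–3, $C$ depends only on $d,N,p,\Lambda$, while $C_a$ may also depend on $a$ and $\theta$. We take $r\le r_0\le a^2$, with $B_{r_0}\Subset\Omega$.

**Step 1: $b$ is almost scalar near $0$.** This step is unnecessary if $b$ is constant or $d=1$. Fix $x\in B_{r_0}$ at which (H3) holds. Let $\lambda$ and $\tau^2\lambda$, $\tau\ge1$, be the least and greatest eigenvalues of $b(x)$, with unit eigenvectors $\xi_1,\xi_2$.

Fix a unit vector $e\in\mathbb R^N$ and put $\varphi_x(\xi)=R^{-p}F(x,R\,e\otimes\xi)$. By (H3), as $R\to\infty$,
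$$\nabla\varphi_x(\xi)=\kappa\, b(x)\xi+o(1),\qquad \kappa=R^{2-p}Ae\cdot e\ge\Lambda^{-1}|\xi|^{p-2},$$
uniformly for bounded $\xi$. Up to $o(1)$, therefore, $\varphi_x$ is constant on the ellipsoid $\{b(x)\xi\cdot\xi=\tau^2\lambda\}$, which contains $\tau\xi_1$ and $\xi_2$. Likewise $\varphi_0$ is constant on the unit sphere. Using (H1) we get, up to $o(1)$,
$$
C^{-1}(\tau-1)\le\varphi_x(\tau\xi_1)-\varphi_x(\xi_1)=\varphi_x(\xi_2)-\varphi_x(\xi_1)\le\varphi_0(\xi_2)-\varphi_0(\xi_1)+C|x|=C|x|.
$$
Hence $|b(x)-\lambda I|\le C|x|\le Ca^2$. Since $G$ has lower order, a.e. in $B_{r_0}$ we have
$$
|F_\eta-\lambda A\eta|\le Ca^2\langle\eta\rangle^{p-1}+C_a. \tag{3}
$$

**Step 2: the multiplier.** Let $E(r)=\int_{B_r}F(x,\nabla v)$ and $\nu=x/|x|$, and let $v_r$ be the mean of $v$ over $B_r$. Take $X=\chi(|x|)x$ in (N), and test the equation with $\chi(|x|)(v-c)$ for constant $c$. Let the cutoff $\chi$ tend to the indicator of $[0,r]$. For a.e. $r$ this gives
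$$
rE'\ge\int_{B_r}(dF-F_\eta\cdot\nabla v)+\int_{\partial B_r}F_\eta\nu\cdot(\nabla v\,x)+\int_{B_r}g\cdot(\nabla v\,x)-CrE,
$$
$$
0=\int_{B_r}F_\eta\cdot\nabla v-\int_{\partial B_r}F_\eta\nu\cdot(v-v_r)-\int_{B_r}g\cdot(v-v_r).
$$
Add $a$ times the second line to the first. With $z=\nabla v\,x-a(v-v_r)$ and $r\le a^2$, we obtain
$$
rE'\ge\int_{B_r}\big(dF-(1-a)F_\eta\cdot\nabla v\big)+\int_{\partial B_r}F_\eta\nu\cdot z+\int_{B_r}g\cdot z-Ca^2E. \tag{4}
$$

**Step 3: linear gain, quadratic loss.** Put $W=\langle\nabla v\rangle$ and $w=(v-v_r)/r$. Then $W^p\le\Lambda F$. The Poincaré and trace inequalities give
$$
\int_{B_r}|w|^p+r\int_{\partial B_r}|w|^p\le CE. \tag{5}
$$
We estimate the three integrals in (4).

*The bulk term.* By (H2) and Young's inequality, it is at least
$$(d-p+pa-a^2)E-C_ar^d.$$

*The boundary term.* On $\partial B_r$ we have $z=r(\partial_\nu v-aw)$. Since $A$ is symmetric and nonnegative, completing the square gives
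$$
A\,\partial_\nu v\cdot(\partial_\nu v-aw)\ge-\frac{a^2}4Aw\cdot w\ge-Ca^2(W^p+|w|^p).
$$
By (3), replacing $\lambda A\,\partial_\nu v$ by $F_\eta\nu$ in this product costs at most
$$(Ca^2W^{p-1}+C_a)(W+|w|)\le Ca^2(W^p+|w|^p)+C_a.$$
By (5), the boundary term is thus at least $-Ca^2(rE'+E)-C_ar^d$.

*The source term.* We have $|z|\le r(W+|w|)$. Young's inequality, (5) and Hölder's inequality give
$$
\int_{B_r}|g||z|\le Ca^2E+C_ar^{p'}\int_{B_r}|g|^{p'}\le Ca^2E+C_aMr^\gamma .
$$

Since $\sigma\le\min\{\gamma,d\}$, inequality (4) becomes
$$
(1+Ca^2)\,rE'(r)\ \ge\ (d-p+pa-Ca^2)\,E(r)-C_aMr^\sigma. \tag{6}
$$

**Step 4: integration.** Let
$$m=\frac{d-p+pa-Ca^2}{1+Ca^2}=d-p+pa+O(a^2).$$
Fix $a$ so small that $m>d-p+pa/2$. Then $m>\sigma$. By (6), $(r^{-m}E)'\ge-C_aMr^{\sigma-m-1}$. Integrating from $r$ to $r_0$ yields
$$
E(r)\le(r/r_0)^mE(r_0)+\frac{C_aM}{m-\sigma}\,r^\sigma .
$$
The first bound in (2) controls $E(r_0)$, and the second bound follows. ∎

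## 3. Two standard facts about the evolution

These two lemmas justify steps that are formal in [1]. They do not use the splitting condition.

**Lemma 3.** *If $F$ is convex in $\eta$, every weak solution is admissible.*

**Proof.** *Inequality (E).* Let $u(s)\in W_0^{1,p}$, which holds for a.e. $s$. We use the exponential time mollification (see [8]):
$$h\,\partial_tu_h+u_h=u,\qquad u_h(s)=u(s).$$
Then $u_h\to u$ in $L^p(s,T;W_0^{1,p})$ as $h\to0$. Test (1) with $\partial_tu_h=(u-u_h)/h$, which vanishes at time $s$. The time term is
$$
\int_s^T\langle\partial_tu,\partial_tu_h\rangle=\int_s^T\|\partial_tu_h\|_2^2+\frac h2\|\partial_tu_h(T)\|_2^2 .
$$
Monotonicity of $F_\eta$ and (H1) give
$$
F_\eta(\nabla u)\cdot\nabla\partial_tu_h\ge F_\eta(\nabla u_h)\cdot\nabla\partial_tu_h\ge\partial_t\big[F(t,x,\nabla u_h)\big]-\Lambda\langle\nabla u_h\rangle^p .
$$
Now use $F\ge0$ and $2f\cdot\partial_tu_h\le|f|^2+|\partial_tu_h|^2$, and let $h\to0$. This proves (E).

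*Inequality (N).* By (E), for a.e. $t$ the slice $v=u(t)$ solves $-\operatorname{div}F_\eta(\nabla v)=g\in L^2$. By convexity, $v$ minimizes $J(v)=\int_\Omega F(x,\nabla v)-g\cdot v$ on $W_0^{1,p}$. Let $\Phi=\mathrm{id}+\varepsilon X$ and $v_\varepsilon=v\circ\Phi^{-1}$. Then $(v_\varepsilon-v)/\varepsilon\to-\nabla v\,X$ in $L^p$, and
$$
\int_\Omega F(x,\nabla v_\varepsilon)=\int_\Omega F\big(\Phi(x),\nabla v(\nabla\Phi)^{-1}\big)\det\nabla\Phi .
$$
Let $I$ be the integral on the left of (N). By (H1) and dominated convergence,
$$0\le J(v_\varepsilon)-J(v)\le\varepsilon I+|\varepsilon|\Lambda\int_\Omega|X|\langle\nabla v\rangle^p+o(\varepsilon).$$
Taking both signs of $\varepsilon$ gives (N). ∎

**Lemma 4.** *Under (H4), the map $u:[\delta,T]\to L^2$ is Lipschitz for every $\delta>0$. This also holds for $\delta=0$ if $u_0\in W^{2,2}\cap W_0^{1,\infty}$.*

**Proof.** By (H2), $F_\eta(t,x,0)=0$. Integrating (H4) along segments gives
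$$
|F_\eta(\eta)|\le C\mu(\eta)^{p-1},\qquad (F_\eta(\eta)-F_\eta(\xi))\cdot(\eta-\xi)\ge C^{-1}\mu(\eta)^{p-2}|\eta-\xi|^2 .
$$
For $0<h\le1$, let $\tau(t)$ be either $(1+h)t$, as in [5], or $t+h$. As long as $\tau(t)\le T$, the function $\tilde u=u\circ\tau$ solves the system with flux $\tau'F_\eta(\tau,x,\cdot)$ and source $\tilde f=\tau'f\circ\tau$.

This flux differs from $F_\eta(t,x,\cdot)$ by at most $Ch\mu^{p-1}$. Also $\|\tilde f-f\|_{L^1(L^2)}\le Ch$, because $f\in W^{1,1}(L^2)$. Test the difference of the two systems with $\tilde u-u$ and use Young's inequality:
$$
\frac12\frac{d}{dt}\|\tilde u-u\|_2^2\le Ch^2\int_\Omega\mu(\nabla\tilde u)^p+\|\tilde f-f\|_2\|\tilde u-u\|_2 .
$$
Integration in time gives
$$
\|u(\tau(t))-u(t)\|_2\le C\big(h+\|u(\tau(0))-u_0\|_2\big). \tag{7}
$$
For $\tau=(1+h)t$ this says $\|u(s)-u(t)\|_2\le C(s-t)/t$ for $t<s\le\min\{2t,T\}$. The first claim follows.

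If $u_0\in W^{2,2}\cap W_0^{1,\infty}$, then by (H4) the function $\operatorname{div}F_\eta(t,\cdot,\nabla u_0)$ is bounded in $L^2$, uniformly in $t$. Testing (1) with $u-u_0$ and using monotonicity gives $\frac{d}{dt}\|u-u_0\|_2^2\le C\|u-u_0\|_2$. So $\|u(h)-u_0\|_2\le Ch$. Now (7) with $\tau=t+h$ proves the second claim. ∎

## 4. Proof of Theorem 1

Let $u$ be admissible. By Lemma 3 this is automatic for convex $F$, and in particular under (H4). For a.e. $t$, Proposition 2 applies to $v=u(t)$ and $g=f(t)-\partial_tu(t)$. Note that $f\in L^\infty(0,T;L^2)$.

**(a)** If $p>d/2$, then $\sigma=d-p+p\alpha$ with
$$\alpha=\min\Big\{\frac a2,\ \frac{2p-d}{2(p-1)}\Big\}>0.$$
Morrey's theorem [7, Theorem 7.19] says that if $\int_{B_r}|\nabla v|\le Lr^{d-1+\alpha}$ for all balls in an open set, then $\operatorname{osc}_{B_r}v\le CLr^\alpha$ for those balls. By (2) and Hölder's inequality, this applies near $K$ with $L=CM^{1/p}$. Since also $\|v\|_p\le CM^{1/p}$, we get
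$$
\|u(t)\|_{C^\alpha(K)}^{p-1}\le C\big(1+\|\partial_tu(t)\|_2\big)\quad\text{for a.e. }t. \tag{8}
$$
Square this, integrate in time, and use (E).

**(b)** By Lemma 4 and (8), $u(t)$ is bounded in $C^\alpha$ on a neighbourhood of $K$ for a.e. $t\in[\delta,T]$. By continuity in $L^2$, this holds for all such $t$. For $x\in K$ and small $r$, compare $u(t,x)$ and $u(s,x)$ with the means over $B_r(x)$:
$$
|u(t,x)-u(s,x)|\le Cr^\alpha+Cr^{-d/2}\|u(t)-u(s)\|_2\le Cr^\alpha+Cr^{-d/2}|t-s|.
$$
For small $|t-s|$ choose $r=|t-s|^{2/(d+2)}$. This proves (b) with $\beta=2\alpha/(d+2)$.

**(c)** If $p\le d/2$, then $0<\gamma\le d-p$, so $\sigma=\gamma$. By Lemma 4, (2) holds with a uniform $M$ for a.e. $t\in[\delta,T]$. By weak lower semicontinuity it holds for all such $t$. This is the first bound. Summing it over dyadic annuli around $y$ gives the second. ∎

## 5. Why the two corrections are necessary

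This section is not used in the proof. Both potentials below are $p$-homogeneous and independent of $(t,x)$. They satisfy the basic hypotheses of [1] with $\delta_0=0$, $b=I$ and $G=0$. Adding $1$ to them gives the normalization (H1).

**Example 5 (the weighted bound fails at $\gamma'=\gamma$).** Let $2<p\le d/2$, $N=1$, $\Omega=B_1$ and $F=|\eta|^p/p$, which also satisfies (H4). Let $U$ be radial, compactly supported in $B_1$ and smooth away from $0$, with
$$|U'|^{p-2}U'=-r^{1-d/2}|\log r|^{-1/p'}\qquad(r<1/2).$$
Near $0$ we have $|\nabla U|^p=r^{\gamma-d}/|\log r|$, so $U\in W_0^{1,p}$. The flux through $\partial B_r$ tends to $0$, so $\Delta_pU$ has no mass at the origin. Moreover $\Delta_pU=O(r^{-d/2}|\log r|^{-1/p'})$, which lies in $L^2$ because $p'<2$.

Thus $u=tU$ solves (1) with $u_0=0$ and $f=U-t^{p-1}\Delta_pU\in C^1([0,T];L^2)$. But $\int|\nabla u(t)|^p|x|^{-\gamma}dx=\infty$ for every $t>0$.

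**Example 6 (part (a) fails without admissibility).** *For $d=20$, $p=11$ and $N=60$, there are a potential $F$ as above and a bounded $f$ such that (1) has a time-independent weak solution that is unbounded near an interior point.*

We solve a different convex problem on each of a sequence of shells. We then combine the convex potentials by a smoothed minimum.

*Reduction to an ODE.* Write $\eta=(\eta^1,\eta^2,\eta^3)$ with $\eta^j\in\mathbb R^{d\times d}$. For a symmetric positive definite $3\times3$ matrix $S$, put $Q_S(\eta)=\sum S_{jk}\,\eta^j\cdot\eta^k$. Let $s=\log|x|$ and $U=V(s)\otimes\nu$, where $V(s)\in\mathbb R^3$. Then
$$\nabla U^j=|x|^{-1}\big(V_j'\,\nu\otimes\nu+V_j(I-\nu\otimes\nu)\big).$$
The Euler–Lagrange system of $Q_S^{p/2}/p$ becomes
$$
Y'+9Y=19D\,SV,\qquad Y=D\,SV',\qquad D=(SV'\cdot V'+19\,SV\cdot V)^{9/2}, \tag{9}
$$
where the coefficients $9$ and $19$ are $d-p$ and $d-1$. The normal flux on spheres is $|x|^{1-p}\,Y\otimes\nu$.

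*A planar solution.* Let $(\phi,\psi)$ be the local solution $(V,Y)$ of (9) in $\mathbb R^2$ with $S=I$, $\phi(0)=(1,0)$ and $\phi'(0)=(9/2,1)$. The function $q=\psi\cdot\phi$ satisfies
$$q'+9q=D(|\phi'|^2+19|\phi|^2)>0,\qquad q(0)=\tfrac92D(0),\qquad q'(0)=-\tfrac14D(0).$$
For small $h>0$, the number $\vartheta=(q(h)/q(0))^{1/p}$ therefore satisfies
$$e^{-9h}<\vartheta^p<1. \tag{10}$$
At $s=0$, both $(\phi,\phi')$ and $(\psi,\psi')$ are bases of $\mathbb R^2$. Fix $h$ so small that $(\phi(0),\phi(h))$, $(\psi(0),\psi(h))$ and all the pairs $(\phi(s),\phi'(s))$, $0\le s\le h$, are bases.

*Gluing.* Let $P$ be the cyclic permutation $e_1\mapsto e_2\mapsto e_3\mapsto e_1$. Define $L:\mathbb R^3\to\mathbb R^2$ by $Le_1=\phi(0)$, $Le_2=\phi(h)/\vartheta$ and $Le_3=\zeta$, where $\zeta$ solves
$$\psi(h)\cdot\zeta=\vartheta^{p-2}\psi(0)\cdot\phi(h),\qquad \vartheta^{p-1}\psi(0)\cdot\zeta=\psi(h)\cdot\phi(0).$$
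For $0\le s\le h$, let $V(s)\in\operatorname{span}(e_1,e_2)$ be determined by $LV=\phi$. For any $\ell>0$, this $V$ solves (9) with $S=S_0:=L^TL+\ell\,e_3\otimes e_3$ and $Y=L^T\psi$. The choices of $\vartheta$ and $\zeta$ give
$$V(h)=\vartheta PV(0),\qquad Y(h)=\vartheta^{p-1}PY(0).$$
Extend $V$ and $Y$ to $\mathbb R$ by $V(s+h)=\vartheta PV(s)$ and $Y(s+h)=\vartheta^{p-1}PY(s)$. Both are continuous. On $[kh,(k+1)h]$ they solve (9) with $S_k=P^kS_0P^{-k}$. Only the three matrices $S_0,S_1,S_2$ occur.

*One potential for all shells.* On the shell $0\le s\le h$, the value $Q_{S_0}(\nabla U)$ does not depend on $\ell$. For $j=1,2$ we have there
$$|x|^2Q_{S_j}(\nabla U)\ge\ell\,(V_j'^2+19V_j^2)>0,$$
because $V$ and $V'$ form a basis of $\operatorname{span}(e_1,e_2)$. Fix $\ell$ so large that $Q_{S_1}(\nabla U)$ and $Q_{S_2}(\nabla U)$ exceed $2Q_{S_0}(\nabla U)$ on this shell. By symmetry, on the $k$-th shell the other two forms exceed $2Q_{S_k}(\nabla U)$.

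Let $\rho$ be a smooth probability density with mean $1$ and support in $[3/4,5/4]$. Put
$$
\Psi(z)=\int_{\mathbb R^3}\min_j(t_jz_j)\prod_j\rho(t_j)\,dt,\qquad F=\frac1p\,\Psi(Q_{S_0},Q_{S_1},Q_{S_2})^{p/2}.
$$
On $(0,\infty)^3$ the function $\Psi$ is smooth, positive, $1$-homogeneous and nondecreasing in each variable. It equals $z_j$ when the other two entries exceed $2z_j$.

Hence $F\in C^2$, and $F=Q_{S_k}^{p/2}/p$ near the values of $\nabla U$ on the $k$-th shell. Moreover $F_\eta=A\eta$ with
$$A=\Psi^{(p-2)/2}\sum_j\partial_j\Psi\;S_j\otimes I_d.$$
For $\eta\ne0$ this matrix is symmetric, positive definite, continuous and $(p-2)$-homogeneous. So $F$ satisfies the required hypotheses.

*Conclusion.* Since $U$ and its normal flux are continuous, $\operatorname{div}F_\eta(\nabla U)=0$ away from $0$. The integral of $|\nabla U|^p+|U|^p/|x|^p$ over the $k$-th shell is a constant times $(\vartheta^pe^{9h})^k$. By (10) this is summable as $k\to-\infty$. So $U\in W^{1,p}_{\rm loc}(\mathbb R^d)$, and the equation holds across the origin, which has zero $p$-capacity. On the other hand, $|U|=\vartheta^k$ on $|x|=e^{kh}$, and this tends to $\infty$ as $k\to-\infty$.

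Finally, let $\Omega=B_{e^h}$ and choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline{B_1}$. Then $u(t)=u_0=\chi U\in W_0^{1,p}$ solves (1) with the bounded source $f=-\operatorname{div}F_\eta(\nabla(\chi U))$. It is unbounded near $0$, although $p>\max\{2,d/2\}$.
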